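# Kato's perturbation theorem and honesty theory without order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato's perturbation theorem and its honesty theory concern positive perturbations of positive semigroups. We prove both in an arbitrary real or complex Banach space, assuming only the inequality $\lambda\|x\|+\|Bx\|\le\|(\lambda-A)x\|$. We obtain an exact formula for the graph-norm distance from any vector in the domain of the perturbed generator to $D(A)$. It contains the resolvent and Dyson–Phillips criteria of Arlotti, Lods and Mokhtar-Kharroubi. We also parametrise all contraction semigroups whose generators extend $A+B$, and show that the span of the honest initial data in an abstract state space need not be closed.

## 1. Known results

Let $A$ generate a $C_0$-semigroup $U$ on a Banach space $X\ne\{0\}$, and let $B:D(A)\to X$ be linear. Write
$$S_\lambda=(\lambda-A)^{-1},\qquad J_\lambda=BS_\lambda,\qquad L=\overline{A+B}.$$

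An *abstract state space* is a real ordered Banach space with a closed generating cone $X_+$ on which the norm coincides with a linear functional $\Psi$. On such a space, *Kato's hypotheses* are that $U$ is substochastic, $B$ is positive, and $\Psi((A+B)x)\le0$ for $x\in D(A)_+$.

Arlotti, Lods and Mokhtar-Kharroubi [1, Theorems 2.1, 3.5, 3.11, 4.8, 4.9] proved the following under these hypotheses, extending work of Kato [8], Davies [5], and Mokhtar-Kharroubi and Voigt [9].

> An extension $G$ of $A+B$ generates a minimal substochastic semigroup $V$, given by its Dyson–Phillips series $\sum V_n$. For $u\in X_+$, the trajectory $V(\cdot)u$ is *honest* (it satisfies the expected mass balance) if and only if any one of the following holds:
>
> - $(\lambda-G)^{-1}u\in D(L)$;
> - $J_\lambda^nu\to0$;
> - $\int_0^tV(s)u\,ds\in D(L)$ for all $t>0$;
> - $B\int_0^tV_n(s)u\,ds\to0$ for all $t>0$.
>
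> In both places, convergence to $0$ may be replaced by relative weak compactness.

Wong [15] then showed, in the same setting, that honesty of the whole semigroup is equivalent to mean ergodicity of $J_\lambda$, and to uniqueness of the substochastic extension. In the dishonest case, [15] constructs a family of other extensions as rank-one perturbations of $G$. A non-autonomous theory, again for positive operators, is in [2].

Banasiak and Lachowicz [4] and Wong [16] proved generation theorems that drop additivity of the norm but keep order and positivity. The honesty theory there is less complete, as [16] points out. In general Banach spaces, Tyran-Kamińska [13] gave ergodic conditions under which $A+B$ or its closure is a generator. These do not cover the dishonest case, where the generator is a proper extension of $L$.

## 2. New results

From now on $X$ is **any real or complex Banach space**, $U$ is a contraction semigroup, and
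$$\lambda\|x\|+\|Bx\|\le\|(\lambda-A)x\|\qquad(x\in D(A),\ \lambda>0).\tag{K}$$
In particular $\|J_\lambda\|\le1$. Kato's hypotheses imply (K) for the equivalent base norm (Theorem 5).

A **cascade** for $x\in X$ is a sequence $(x_n)_{n\ge0}$ in $D(A)$ such that, with $x_{-1}=0$ and $g_n=Ax_n+Bx_{n-1}$,
$$\sum\|x_n\|<\infty,\qquad\sum\|g_n\|<\infty,\qquad\sum x_n=x.$$

**Theorem 1 (generation).** *The rule $G(\sum x_n)=\sum g_n$ defines an operator on the set of sums of cascades. It extends $A+B$ and generates a contraction semigroup $V$. For $u\in X$,*
$$R_\lambda u:=(\lambda-G)^{-1}u=\sum_nS_\lambda J_\lambda^nu,\qquad V(t)u=\sum_nV_n(t)u,\qquad\sum_n\|V_n(t)u\|\le\|u\|.$$
*Here $V_0=U$ and $V_{n+1}(t)u=\int_0^tV_n(t-s)BU(s)u\,ds$ for $u\in D(A)$. The following are cascades:*

- (C1) $(S_\lambda J_\lambda^nu)_n$, *for $u\in X$;*
- (C2) $(\int_s^tV_n(r)u\,dr)_n$, *for $u\in X$;*
- (C3) $(V_n(t)u)_n$, *for $u\in D(A)$.*

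Give $D(G)$ the graph norm $\|x\|+\|Gx\|$. Let $\Gamma$ be the quotient map onto the **exit space** $E=D(G)/D(L)$, and put $Q_\lambda=\Gamma R_\lambda$. Thus $\|\Gamma x\|$ is the graph-norm distance from $x$ to $D(A)$.

**Theorem 2 (exact defect formula).** *Let $(x_n)$ be any cascade for $x\in D(G)$. Put $w_n=Bx_n$ and $m_n=\frac1n\sum_{k<n}w_k$.*

(a) *For every $\lambda>0$,*
$$\lim_{n\to\infty}\|m_n\|=\|\Gamma x\|=\inf_{y\in D(A)}\|(\lambda-G)(x-y)\|.$$

(b) *If $x\notin D(L)$, then every subsequence of $(w_n)$ or of $(m_n)$ has a further subsequence that is equivalent to the unit vector basis of $\ell^1$ and spans a complemented subspace.*

Hence a single weakly Cauchy subsequence of $(w_n)$ or $(m_n)$ forces $x\in D(L)$. If $X$ has no complemented copy of $\ell^1$, then $G=L$.

**Theorem 3 (time-local form).** *The maps $u\mapsto\Gamma V(\cdot)u$ on $D(G)$ and $u\mapsto BV_n(\cdot)u$ on $D(A)$ extend to contractions*
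$$F:X\to L^1(\mathbb R_+;E),\qquad F_n:X\to L^1(\mathbb R_+;X).$$
*Put $\bar F_n=\frac1n\sum_{k<n}F_k$. Let $u\in X$ and $T>0$.*

(a) $\|\bar F_nu(\cdot)\|_X\to\|Fu(\cdot)\|_E$ *in $L^1(0,T)$.*

(b) *Every $C_0$-semigroup $W$ whose generator extends $A+B$ satisfies*
$$\|W(t)u-V(t)u\|\le\sup_{s\le t}\|W(s)\|\int_0^t\|Fu(s)\|\,ds.$$

(c) *The following are equivalent:*

1. *$Fu=0$ almost everywhere on $(0,T)$.*
2. *$\bar F_nu\to0$ in $L^1(0,T;X)$.*
3. *$\int_0^tV(s)u\,ds\in D(L)$ for all $t\le T$.*
4. *$W(t)u=V(t)u$ for all $t\le T$ and all contraction semigroups $W$ whose generators extend $A+B$.*

For $N\in\mathcal L(E,X)$ and $\mu\ge1$, define
$$H_\mu=N-(\mu-1)R_\mu N,\qquad P_\mu=I_E+(\mu-1)Q_\mu N.$$

**Theorem 4 (all extensions).** *The formula*
$$(1-\widetilde G)^{-1}=R_1+NQ_1$$
*is a bijection between the generators $\widetilde G\supset A+B$ of contraction semigroups and the operators $N\in\mathcal L(E,X)$ satisfying*
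$$\mu\|H_\mu e\|\le\|P_\mu e\|\qquad(e\in E,\ \mu\ge1).\tag{$*$}$$
*For such $N$, each $P_\mu$ is invertible and $K_\mu=(\mu-1)H_\mu P_\mu^{-1}$ has norm less than $1$. The operators $G+K_\mu\Gamma$ generate contraction semigroups. As $\mu\to\infty$, these converge to $e^{t\widetilde G}$ strongly and locally uniformly in $t$.*

On an abstract state space we use the *base norm* $\inf\{\|u_1\|+\|u_2\|:u=u_1-u_2,\ u_i\ge0\}$. It is equivalent to the given norm and agrees with it on $X_+$. On $L^1$ and on the self-adjoint trace class it is the usual norm. The functionals of [1] are
$$\mathfrak a_0(x)=-\Psi(Gx),\qquad\bar{\mathfrak a}(R_1u)=\sum_n\mathfrak a_0(S_1J_1^nu).$$

**Theorem 5 (state spaces).** *Under Kato's hypotheses, (K) holds and $G$ is the generator of* [1]. *Moreover:*

(a) *$\mathfrak a_0(x)-\bar{\mathfrak a}(x)=\|\Gamma x\|$ for $x\in D(G)_+$. Every cascade for $x$ with positive terms satisfies $\|Bx_n\|\to\|\Gamma x\|$ and $\sum\mathfrak a_0(x_n)=\bar{\mathfrak a}(x)$.*

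(b) *For $u\in X_+$ and $x=\int_0^tV(s)u\,ds$,*
$$\|u\|-\|V(t)u\|-\bar{\mathfrak a}(x)=\|\Gamma x\|=\int_0^t\|Fu(s)\|\,ds.$$

(c) *In Theorem 4, $e^{t\widetilde G}$ is a positive semigroup if and only if $H_\mu P_\mu^{-1}\Gamma$ maps $D(G)_+$ into $X_+$ for all $\mu\ge1$. The approximating semigroups are then positive too.*

(d) *If $\dim E=1$, the substochastic extensions correspond bijectively to the vectors $\eta\in X_+$ such that, for all $\mu\ge1$,*
$$(\mu-1)R_\mu\eta\le\eta,\qquad\|\eta\|+(\mu-1)\bar{\mathfrak a}(R_\mu\eta)\le1.$$

Honesty in [1] means that the left side in (b) vanishes for all $t$.

**What is new.** Theorem 1 removes the cone, the additivity of the norm, and the positivity of $U$ and $B$. To my knowledge, Theorems 2–4 are new even in abstract state spaces, in three respects:

- The vanishing criteria become an exact formula, valid for signed data and for every cascade.
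- Weak compactness is replaced by the $\ell^1$ alternative.
- The rank-one family of [15] is replaced by a description of all extensions.

The generation theorems of [4, 16] go in a different direction and are not contained in ours.

**Borrowed ideas.** Cesàro means were used in this subject in [13, 15]. Once $G$ is known to exist, the qualitative form of Theorem 2(a) for (C1) follows from the mean ergodic theorem and [3, Lemma 4.5]. The proof of Theorem 2(b) is a Kadec–Pełczyński gliding hump argument; see [10] for a related role of complemented copies of $\ell^1$. The picture of exit and reinsertion appears in [12]. For Markov chains, Theorem 5(d) goes back to Feller [7] and Reuter [11], and approximation by Doob's instant-return processes is classical [14].

## 3. Proof of Theorem 1

Let $Z=\ell^1(\mathbb N_0;X)$, and define $\mathbf A(x_n)=(g_n)$ on the space of cascades. This domain contains all finitely supported sequences in $D(A)$, so it is dense.

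Fix $\lambda>0$ and $(u_n)\in Z$. The triangular system $(\lambda-A)x_n=u_n+Bx_{n-1}$ has the unique solution
$$x_n=\sum_{j\le n}S_\lambda J_\lambda^{n-j}u_j,\qquad w_n:=Bx_n=\sum_{j\le n}J_\lambda^{n-j+1}u_j.\tag{1}$$
By (K),
$$\lambda\|x_n\|+\|w_n\|\le\|u_n\|+\|w_{n-1}\|.\tag{2}$$
Summing gives
$$\lambda\sum_{k\le n}\|x_k\|+\|w_n\|\le\sum_{k\le n}\|u_k\|.\tag{3}$$
Since $g_n=\lambda x_n-u_n$, the solution is a cascade. Conversely, every cascade satisfies (1)–(3) for every $\lambda>0$, with $u_n=\lambda x_n-g_n$. Thus $\lambda-\mathbf A$ is bijective and its inverse has norm at most $1/\lambda$. By the Hille–Yosida theorem, $\mathbf A$ generates a contraction semigroup $\mathbf V$ on $Z$.

Let $\sigma:Z\to X$ be summation, and let $\iota u=(u,0,0,\dots)$. Define
$$R_\lambda u=\sigma(\lambda-\mathbf A)^{-1}\iota u=\sum_nS_\lambda J_\lambda^nu.$$
Then $\|\lambda R_\lambda\|\le1$. By (1),
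$$\sigma(\lambda-\mathbf A)^{-1}=R_\lambda\sigma\tag{4}$$
on finitely supported sequences, and hence on $Z$. So every cascade, with $x=\sum x_n$ and $g=\sum g_n$, satisfies
$$R_\lambda(\lambda x-g)=x\qquad(\lambda>0).\tag{5}$$

For $y\in D(A)$, the cascade $\iota y$ has $g=(A+B)y$. Therefore $\lambda R_\lambda y-y=R_\lambda(A+B)y\to0$ as $\lambda\to\infty$. By density, $\lambda R_\lambda\to I$ strongly.

If a cascade has $x=0$, then (5) gives $R_\lambda g=0$ for all $\lambda$, so $g=0$. Thus $G$ is well defined, and it extends $A+B$.

Now (5) says $R_\lambda(\lambda-G)x=x$. The cascade $(\lambda-\mathbf A)^{-1}\iota u$, which is (C1), gives $(\lambda-G)R_\lambda u=u$. Hence $R_\lambda=(\lambda-G)^{-1}$, and $G$ generates a contraction semigroup $V$.

By (4) and uniqueness of Laplace transforms, $\sigma\mathbf V(t)=V(t)\sigma$. Define $V_n$ by $\mathbf V(t)\iota u=(V_n(t)u)_n$. Then $V(t)u=\sum V_n(t)u$ and $\sum\|V_n(t)u\|\le\|u\|$.

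The Laplace transform of $V_n(\cdot)u$ is $S_\lambda J_\lambda^nu$. For $u\in D(A)$, the function $BU(\cdot)u$ is bounded and continuous, with Laplace transform $J_\lambda u$. Uniqueness of Laplace transforms therefore gives $V_0=U$ and the stated recursion.

Finally, $\int_s^t\mathbf V(r)\,dr$ maps $Z$ into $D(\mathbf A)$, and $\mathbf V(t)$ preserves $D(\mathbf A)$. This proves (C2) and (C3). ∎

## 4. Proof of Theorem 2(a)

Put $s_n=\sum_{k\le n}x_k\in D(A)$. Then $Gs_n=\sum_{k\le n}g_k+w_n$, so
$$x-s_n\to0,\qquad G(x-s_n)+w_n\to0.\tag{6}$$
The averages $y_n=\frac1n\sum_{k<n}s_k\in D(A)$ therefore satisfy $x-y_n\to0$ and $G(x-y_n)+m_n\to0$. Writing $d_\lambda$ for the infimum in the statement, we obtain
$$\|\Gamma x\|\le\liminf\|m_n\|,\qquad d_\lambda\le\liminf\|m_n\|.$$

For the reverse bound, let $M_n=\frac1n\sum_{i=1}^nJ_\lambda^i$. By (1),
$$m_n=\sum_{j<n}\frac1n\sum_{i=1}^{n-j}J_\lambda^iu_j.$$
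Since $\sum u_j=(\lambda-G)x$ and $\|J_\lambda\|\le1$,
$$\|m_n-M_n(\lambda-G)x\|\le\sum_j\min(1,j/n)\,\|u_j\|\longrightarrow0.\tag{7}$$
For $y\in D(A)$ we have $(\lambda-G)y=(I-J_\lambda)(\lambda-A)y$, so $M_n(\lambda-G)y\to0$. Thus
$$\limsup\|m_n\|\le\|(\lambda-G)(x-y)\|.$$
It follows that $\|m_n\|\to d_\lambda$ for every $\lambda$. Since $d_1\le\|\Gamma x\|$ by the triangle inequality, the limit also equals $\|\Gamma x\|$. ∎

We record three consequences.

First, apply (3) to the cascade (C1) with $u=(\lambda-G)x$, and use $\|\Gamma x\|\le\limsup\|w_n\|$. This gives
$$\lambda\|x\|+\|\Gamma x\|\le\|(\lambda-G)x\|\qquad(x\in D(G),\ \lambda>0).\tag{8}$$
In particular $\|Q_\lambda\|\le1$.

Second, $\Gamma x=\Gamma(x-s_n)=Q_\lambda(\lambda-G)(x-s_n)$. So (6) gives
$$Q_\lambda w_n\to\Gamma x,\qquad Q_\lambda m_n\to\Gamma x\qquad(\lambda>0).\tag{9}$$

Third, Theorem 1 can be applied a second time.

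**Lemma 6.** *If $K\in\mathcal L(E,X)$ and $\|K\|<1$, then $G+K\Gamma$, with domain $D(G)$, extends $A+B$ and generates a contraction semigroup. Its resolvent is*
$$R_\lambda\sum_n(KQ_\lambda)^n=R_\lambda+R_\lambda K(I-Q_\lambda K)^{-1}Q_\lambda.$$

*Proof.* By (8), the pair $(G,K\Gamma)$ satisfies (K). Theorem 1 gives a generator extending $G+K\Gamma$, with resolvent $R_\lambda(I-KQ_\lambda)^{-1}$. This resolvent has range $D(G)$, so the generator is $G+K\Gamma$ itself. It extends $A+B$ because $\Gamma$ vanishes on $D(A)$. ∎

## 5. Proofs of Theorems 3 and 2(b)

**Lemma 7.** *Let $z$ be a $C^1$ function from $[0,\infty)$ to a Banach space, and let $b\ge0$ be continuous. Suppose that $\lambda\|z(t)\|+b(t)\le\|\lambda z(t)-z'(t)\|$ for all $\lambda,t>0$. Then*
$$\|z(t)\|+\int_0^tb(s)\,ds\le\|z(0)\|.$$

*Proof.* Taking $\lambda=1/h$ gives $\|z(t)\|+hb(t)\le\|z(t-h)\|+o(h)$ as $h\downarrow0$. So the locally Lipschitz function $\|z\|$ has derivative at most $-b$ almost everywhere. Integrate. ∎

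### Proof of Theorem 3

For $u\in D(G)$, inequality (8) lets us apply Lemma 7 with $z(t)=V(t)u$ and $b(t)=\|\Gamma V(t)u\|$.

For $u\in D(A)$, inequality (3) lets us apply it with $z(t)=(V_k(t)u)_{k\le n}$, in the sum norm, and $b(t)=\|BV_n(t)u\|$. Here $BV_n(\cdot)u$ is continuous by (3), because $\mathbf V(\cdot)\iota u$ is continuous in the graph norm of $\mathbf A$.

In both cases $\int_0^\infty b\le\|u\|$, so $F$ and $F_n$ extend to contractions. The identities
$$\Gamma\int_0^tV(s)u\,ds=\int_0^tFu(s)\,ds,\qquad Q_\lambda u=\int_0^\infty e^{-\lambda s}Fu(s)\,ds\tag{10}$$
hold for $u\in D(G)$, and by continuity for all $u\in X$.

(a) Let $u\in D(A)$. Theorem 2(a) applied to (C3) gives $\|\bar F_nu(t)\|\to\|Fu(t)\|$ for every $t$. By (3),
$$\|BV_k(t)u\|\le\|(1-\mathbf A)\mathbf V(t)\iota u\|\le\|(1-\mathbf A)\iota u\|$$
for all $k$ and $t$. Dominated convergence proves (a) on $D(A)$. The general case follows by density, since $F$ and $\bar F_n$ are contractions.

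(b) For $u\in D(A)$, the $C^1$ function $z_n(t)=\sum_{k\le n}V_k(t)u$ takes values in $D(A)$. It satisfies $z_n'=(A+B)z_n-F_nu$ and $z_n(0)=u$. Differentiating $s\mapsto W(t-s)z_n(s)$ gives
$$W(t)u-\sum_{k\le n}V_k(t)u=\int_0^tW(t-s)F_nu(s)\,ds.$$
By continuity this holds for all $u\in X$. Take Cesàro means in $n$, take norms, and use (a).

(c) Conditions 1 and 2 are equivalent by (a). Conditions 1 and 3 are equivalent by (10) and Lebesgue differentiation. Condition 1 implies 4 by (b).

Assume 4. Let $t\le T$ and $x=\int_0^tV(s)u\,ds$. For $\|K\|<1$, the semigroup of Lemma 6 has the same orbit as $V$ from $u$ on $[0,T]$. Hence
$$(G+K\Gamma)x=V(t)u-u=Gx.$$
Thus $K\Gamma x=0$ for all such $K$. Taking $K$ of rank one and using Hahn–Banach gives $\Gamma x=0$, which is 3. ∎

### Proof of Theorem 2(b)

Choose $\varphi\in E^*$ with $\varphi(\Gamma x)=1$, and set
$$q_\lambda=\varphi\circ Q_\lambda,\qquad\rho(\lambda,u)=\|\varphi\|\int_0^\infty e^{-\lambda t}\|Fu(t)\|\,dt.$$
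Then $|q_\lambda(u)|\le\rho(\lambda,u)\le\|\varphi\|\|u\|$, and $\rho(\lambda,u)\to0$ as $\lambda\to\infty$. For any increasing sequence $(\lambda_j)$ of positive numbers, (10) and telescoping give
$$\sum_{j\ge k}|q_{\lambda_j}(u)-q_{\lambda_{j+1}}(u)|\le\rho(\lambda_k,u).\tag{11}$$

The given subsequence is bounded by (3). By (9), each $q_\lambda$ tends to $1$ along it. Set $\lambda_0=1$. Having chosen $\lambda_0<\dots<\lambda_k$, choose a term $v_k$ of the subsequence, later than those already chosen, with
$$\sum_{j\le k}|q_{\lambda_j}(v_k)-1|\le\tfrac18.$$
Then choose $\lambda_{k+1}>\lambda_k$ with $\rho(\lambda_{k+1},v_k)\le\frac18$.

By (11), $\Phi u=(q_{\lambda_j}(u)-q_{\lambda_{j+1}}(u))_{j\ge0}$ defines a bounded operator $X\to\ell^1$. If $(e_k)$ is the unit vector basis, then
$$\|\Phi v_k-e_k\|_1\le2\sum_{j\le k}|q_{\lambda_j}(v_k)-1|+2\rho(\lambda_{k+1},v_k)\le\tfrac12.$$
Let $\Theta:\ell^1\to X$ be the bounded operator with $\Theta e_k=v_k$. Then $\|\Phi\Theta-I\|\le\frac12$. Hence $\Theta$ is an isomorphic embedding, and $\Theta(\Phi\Theta)^{-1}\Phi$ is a projection onto its range. ∎

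## 6. Proof of Theorem 4

**Necessity.** Let $\widetilde G\supset A+B$ generate a contraction semigroup, with resolvent $\widetilde R_\mu$. Take $x\in D(G)$ and a cascade for it. Since $\widetilde R_\mu(\mu-G)s_n=s_n$, (6) gives
$$\widetilde R_\mu(\mu-G)x-x=\lim_n\widetilde R_\mu w_n=\lim_n\widetilde R_\mu m_n.\tag{12}$$
The left side is linear in $x$. By Theorem 2(a), its norm is at most $\|\Gamma x\|/\mu$. It therefore equals $N_\mu\Gamma x$ for an operator $N_\mu\in\mathcal L(E,X)$ with $\|N_\mu\|\le1/\mu$, and
$$\widetilde R_\mu=R_\mu+N_\mu Q_\mu.$$

Put $N=N_1$. Apply the identity $\widetilde R_1-\widetilde R_\mu=(\mu-1)\widetilde R_\mu\widetilde R_1$ to $w_n$ and pass to the limit. This gives
$$N-N_\mu=(\mu-1)(R_\mu+N_\mu Q_\mu)N,$$
that is,
$$H_\mu=N_\mu P_\mu.\tag{13}$$
Thus $(*)$ holds. Since $Q_1$ is onto, $N$ and $\widetilde G$ determine each other.

**Sufficiency and approximation.** Let $N$ satisfy $(*)$. The resolvent identity gives $R_1H_\mu=R_\mu N$, so
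$$P_\mu=I+(\mu-1)Q_1H_\mu.\tag{14}$$
Hence $P_\mu$ is norm continuous in $\mu$, and
$$\|e\|\le\|P_\mu e\|+(\mu-1)\|H_\mu e\|\le2\|P_\mu e\|.$$
As $P_1=I$, the method of continuity shows that every $P_\mu$ is invertible.

By $(*)$, $\|K_\mu\|\le1-1/\mu$. By (14), $I-Q_1K_\mu=P_\mu^{-1}$. Lemma 6 now shows that $G+K_\mu\Gamma$ generates a contraction semigroup, and that
$$(1-G-K_\mu\Gamma)^{-1}=R_1+(\mu-1)R_1H_\mu Q_1=R_1+(\mu-1)R_\mu NQ_1.$$
As $\mu\to\infty$, this converges strongly to $R:=R_1+NQ_1$. For $y\in D(A)$,
$$R(1-A-B)y=y+N\Gamma y=y,\tag{15}$$
so $R$ has dense range.

We use the Trotter–Kato theorem [6, Theorem III.4.9] in the following form. If the resolvents at $1$ of generators of contraction semigroups converge strongly to an operator $R$ with dense range, then $R=(1-\widetilde G)^{-1}$ for the generator $\widetilde G$ of a contraction semigroup, and the semigroups converge to $e^{t\widetilde G}$ strongly and locally uniformly in $t$. This applies along every sequence $\mu\to\infty$. By (15), $\widetilde G$ extends $A+B$. ∎

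## 7. Proof of Theorem 5

For $u\ge0$, Kato's hypotheses give
$$\lambda\|S_\lambda u\|+\|J_\lambda u\|=\Psi(u)+\Psi((A+B)S_\lambda u)\le\|u\|.$$
Writing $u=u_1-u_2$ with $u_i\ge0$ and taking the infimum extends the inequality $\lambda\|S_\lambda u\|+\|J_\lambda u\|\le\|u\|$ to all $u$, in the base norm. This is (K). In the same way, $U$ is contractive. The resolvent series identifies $G$ with the generator of [1, Theorem 2.1].

(a) Put $\delta=\mathfrak a_0-\bar{\mathfrak a}$. By (6), every cascade satisfies
$$\sum_{k\le n}\mathfrak a_0(x_k)=\mathfrak a_0(x)-\Psi(w_n)+o(1).\tag{16}$$
The sequence $\Psi(J_1^nu)$ is nonincreasing for $u\ge0$, so it converges for every $u$. Applying (16) to (C1) gives
$$\delta(x)=\lim_n\Psi\big(J_1^n(1-G)x\big).$$
By (7), $\delta(x)=\lim\Psi(m_n)$ for *every* cascade for $x$. In particular $|\delta(x)|\le\|\Gamma x\|$.

By (2), the sequence $\|w_n\|-\sum_{k\le n}\|u_k\|$ is nonincreasing and bounded below, so $\|w_n\|$ converges. For a positive cascade,
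$$\Psi(m_n)=\|m_n\|=\frac1n\sum_{k<n}\|w_k\|.$$
Theorem 2(a) then gives $\delta(x)=\|\Gamma x\|=\lim\|w_n\|$, and (16) gives $\sum\mathfrak a_0(x_n)=\bar{\mathfrak a}(x)$.

Any $x\in D(G)_+$ is the graph-norm limit of the vectors $\lambda R_\lambda x$, which have positive cascades. Hence $\delta(x)=\|\Gamma x\|$ on all of $D(G)_+$.

(b) Since $Gx=V(t)u-u$, the left side equals $\delta(x)=\|\Gamma x\|$. For $u\in D(G)_+$,
$$\delta(x)=\int_0^t\delta(V(s)u)\,ds=\int_0^t\|Fu(s)\|\,ds.$$
The general case follows because $D(G)_+$ is dense in $X_+$.

(c) By (13), $H_\mu P_\mu^{-1}=N_\mu$. If the semigroup $e^{t\widetilde G}$ is positive, then (12) gives $N_\mu\Gamma x\ge0$ whenever $x$ has a positive cascade. By approximation this holds on $D(G)_+$.

Conversely, the stated condition makes $K_\mu Q_\lambda$ positive. The resolvents in Lemma 6 are then positive. So are the approximating semigroups and their limit.

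(d) We have $D(G)=D(G)_+-D(G)_+$. By (a) and the bound $|\delta(x)|\le\|\Gamma x\|$, the functional $\delta$ identifies $E$ isometrically with $\mathbb R$, and $\Gamma D(G)_+$ with $[0,\infty)$. Thus $N$ is a vector $\eta$, and $P_\mu=1+(\mu-1)\delta(R_\mu\eta)$.

At $\mu=1$, the condition in (c) says $\eta\ge0$. Then $P_\mu\ge1$, and the condition for general $\mu$ says $H_\mu\ge0$, which is the first inequality. In that case, since $\mu\Psi(R_\mu\eta)=\|\eta\|-\mathfrak a_0(R_\mu\eta)$,
$$\mu\|H_\mu\|=\mu\Psi(H_\mu)=\|\eta\|+(\mu-1)\mathfrak a_0(R_\mu\eta).$$
So $(*)$ is the second inequality. ∎

## 8. Examples

**8.1. Operator matrices.** Let $Y$ be any Banach space and $X=\ell^1(\mathbb N_0;Y)$. Let $(Ax)_k=-c_kx_k$ on its maximal domain, and $(Bx)_j=\sum_kB_{jk}x_k$, where $B_{jk}\in\mathcal L(Y)$ and
$$\sum_j\|B_{jk}y\|\le(\operatorname{Re}c_k)\|y\|\qquad(y\in Y).$$
Then (K) holds, because $\lambda+\operatorname{Re}c_k\le|\lambda+c_k|$. Theorems 1–4 apply, although $Y$ need carry no order.

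**8.2. The constant in (K) is sharp.** On $\ell^1$, let $Ae_k=-2^ke_k$ and $B=-cA$ with $c>1$. The pair $(A,B/c)$ satisfies (K). But $A+B$ has the eigenvalues $(c-1)2^k\to\infty$, so no extension of it generates a $C_0$-semigroup.

For the next two examples, put $h_k=\prod_{j\ge k}\frac{2^j}{1+2^j}\in(0,1)$.

**8.3. Without positivity, averaging is necessary.** On $\ell^1$, let
$$Ae_k=-2^{k+1}e_k,\qquad B_\pm e_k=\pm2^k(e_k+e_{k+1}).$$
Both pairs satisfy (K). The adjoint of $B_+S_1$ fixes $(h_k)\in\ell^\infty$. Hence $\|(B_\pm S_1)^ne_0\|\ge h_0>0$ for all $n$, and the positive pair $(A,B_+)$ is dishonest.

On the other hand, $1-A-B_-=(I+C)(1-\frac32A)$, where $Ce_k=\frac{2^k}{1+3\cdot2^k}e_{k+1}$. Since $\|C\|\le\frac13$, the operator $1-A-B_-$ is onto. So for this pair $G=A+B_-$, although $J_1^ne_0\not\to0$. The Cesàro means in Theorem 2(a) therefore cannot be dropped.

**8.4. The span of the honest data need not be closed.** Let $\mathcal H\subset X_+$ be the cone of honest initial data in an abstract state space. In [1, §3.3], $\mathcal H-\mathcal H$ is shown to be closed in AL-spaces and in preduals of von Neumann algebras, and the general case is left open. It fails in general.

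For $k\ge1$, let $Y_k=\mathbb R^3$ with the cone generated by
$$p_k^\pm=(1,0,\pm1/k),\qquad q^\pm=(1,1,\pm1).$$
Take as unit ball the absolutely convex hull of these four vectors. On the cone the norm equals the first coordinate, so $Y_k$ is an abstract state space. Let $Y$ be the $\ell^1$-sum of the $Y_k$, and let $\phi(y)$ be the sum of the second coordinates of the components of $y$. Then $0\le\phi(y)\le\|y\|$ on $Y_+$.

On $X=Y\oplus_1\ell^1$, define
$$A(y,v)=\Big(-y,\ -\sum_j2^jv_je_j\Big),\qquad B(y,v)=\Big(0,\ \phi(y)e_0+\sum_j2^jv_je_{j+1}\Big).$$
Kato's hypotheses hold. For $(y,v)\ge0$,
$$\lim_n\|J_1^n(y,v)\|=\tfrac12h_0\,\phi(y)+\sum_jh_jv_j.$$
Hence $\mathcal H=\{(y,0):y\ge0,\ \phi(y)=0\}$, and
$$\mathcal H-\mathcal H=\Big\{\big((\alpha_kp_k^++\beta_kp_k^-)_k,\,0\big):\sum_k(|\alpha_k|+|\beta_k|)<\infty\Big\}.$$

Now let
$$y_k=\frac{p_k^+-p_k^-}{k}=\frac{q^+-q^-}{k^2}.$$
Then $\|y_k\|\le2/k^2$. So $(y,0)$ belongs to $X$ and is the limit of its finite truncations, which lie in $\mathcal H-\mathcal H$. Since $p_k^+$ and $p_k^-$ are linearly independent, its coefficients must be $\alpha_k=-\beta_k=1/k$, and these are not summable. Thus $(y,0)\notin\mathcal H-\mathcal H$.
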